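\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\cB{{\cal B}}\def\cG{{\cal G}}\def\cH{{\cal H}}\def\cK{{\cal K}}
\def\cO{{\cal O}}\def\cP{{\cal P}}\def\cT{{\cal T}}\def\cU{{\cal U}}
\def\cV{{\cal V}}\def\fg{\mathfrak g}\def\ii{{\rm i}}
\def\ex#1{\langle #1\rangle}
\def\qed{\hfill\rule{5pt}{5pt}\medskip}
\def\Proof{\noindent{\bf Proof: }}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}

\begin{center}
{\LARGE\sf Strong Irreducibility of the Positive Representations\\[2mm]
of $\cU_q(\fg_\RR)$ in All Types}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Split real quantum groups have a continuous series of representations in which
the generators act by positive self-adjoint operators. In type $A$, a bounded
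operator that commutes with the generators is known to be a scalar. We prove this
for every simple Lie algebra and every value of the parameter, singular values
included, when $q$ is not a root of unity. We also show that the Weyl operators
from which the representation is built are rational functions of the generators.
The identities needed for this are checked on a complete set of finite
dimensional representations.
\end{abstract}

\section{Introduction}

The positive representations $\cP_\lambda$ of a split real quantum group
$\cU_q(\fg_\RR)$, with $q=e^{\pi\ii b^2}$, are analogues of the unitary principal
series. For $sl(2)$ they appear in Liouville theory \cite{PT} and carry an action
of the modular double \cite{Fad}. They were constructed for $sl(n)$ in \cite{FI}
and for all simple Lie algebras in \cite{Ip1}. Their description by quantum
cluster varieties \cite{FG} is given in \cite{SS,Ip3,GS,Shen}.

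The generators are unbounded, so the appropriate notion of irreducibility is the
strong one: every bounded operator commuting with their spectral projections
should be a scalar. Ip and Tan \cite{IT} recently proved this for $sl(n)$. They
recover the Weyl operators from the generators in a special cluster chart, which
is known only in type $A$. They report preliminary computations for $B_2$, and
leave open both the recovery and the irreducibility in the other types.

We solve both problems for all types and all $\lambda$. As in \cite{FI,Ip1}, we
take $b^2$ irrational. Rational values, which are allowed in \cite{IT}, are not
treated here.

No special chart is needed. For regular $\lambda$, iterated commutators turn a
non-scalar commuting operator into an intertwiner between representations with
different central characters. This is a form of the translation argument of
\cite{BB}, and the result corresponds to Bruhat's theorem \cite{Bru}. For
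singular $\lambda$, the analogue of the case settled by Kostant \cite{Kos},
central characters are not enough. We then use a quantum version of Bernstein's
trace formula \cite{Bern}, and the second half of the modular double.

Section \ref{s:def} contains the definitions and the two theorems. Generalities on
the underlying quantum torus are collected in section \ref{s:gen}. In section
\ref{s:complete} we describe a complete set of representations and use it to
recover the Weyl operators. In section \ref{s:bimod} we study the commutant of the
quantum group in an arbitrary bimodule. Strong irreducibility is proved in section
\ref{s:proof}. The appendix contains two lemmas on domains.

\section{Positive representations and their commutant}\label{s:def}

Let $\fg$ be a complex simple Lie algebra, with simple roots $\alpha_i$, weight
lattice $P$ and Weyl group $W$. Long roots have square length $2$, and
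$d_i=(\alpha_i,\alpha_i)/2$, $\alpha_i^\vee=\alpha_i/d_i$. Define $\rho$ and
$\rho^\vee$ by $(\rho,\alpha_i^\vee)=(\rho^\vee,\alpha_i)=1$. We fix $0<b<1$ with
$b^2\notin\QQ$, and put
\[
q^z=e^{\pi\ii b^2z}\quad(z\in\CC),\qquad q_i=q^{d_i},\qquad
b_i=b\sqrt{d_i},\qquad \kappa_i=q_i-q_i^{-1}.
\]
Let $\cU$ be the quantum group with standard generators $E_i$, $F_i$ and $k_\mu$,
$\mu\in P$. For its finite dimensional modules, its bilinear form and its centre
we refer to \cite{Jan,Jos}.

Fix a reduced word $(i_1,\dots,i_N)$ for the longest element $w_0$, and write
$\gamma_k=\alpha_{i_k}$, $w_{(k)}=s_{i_k}\cdots s_{i_1}$. On $\cH=L^2(\RR^N)$ we
have the coordinates $u_k$ and the momenta $p_k=(2\pi\ii)^{-1}\partial/\partial
u_k$. For a real affine form $L$ in these operators, set $\ex L=e^{\pi bL}$. Thus
$\ex{2p_k}$ replaces $u_k$ by $u_k-\ii b$, and
$\ex{u_k}\ex{2p_k}=q\ex{2p_k}\ex{u_k}$. Define
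\begin{equation}
\begin{gathered}
\ell_k=\sum_{l<k}(\gamma_l,\gamma_k)u_l+d_{i_k}u_k,\qquad
x_k=\ex{2p_k-\ell_k},\qquad y_k=\ex{2p_k+\ell_k},\\
K_\mu=\Big\langle-\sum_k(\mu,\gamma_k)u_k\Big\rangle,\qquad K_i=K_{\alpha_i},
\qquad X_i=\sum_{i_k=i}x_k,\qquad Y_i=\sum_{i_k=i}y_k .
\end{gathered}
\end{equation}
With $c=(\gamma_k,\gamma_l)$, one has
\begin{equation}\label{e:xy}
x_kx_l=q^{c}x_lx_k,\quad y_ky_l=q^{-c}y_ly_k\quad(k<l),\qquad
x_ky_l=q^{-c}y_lx_k\quad(\mbox{all }k,l).
\end{equation}
Let $\cT$ be the quantum torus generated by the $x_k^{\pm1}$, $y_k^{\pm1}$ and
$K_\mu$, $\mu\in P$, and let $\cK$ be its skew field of fractions. Since $b^2$ is
irrational, $\cT$ is simple with centre $\CC$. An element $S$ of $\cT$, or of any
$\cT$-bimodule, has {\em degree} $\beta$ if $K_\mu S=q^{-(\mu,\beta)}SK_\mu$ for
all $\mu$. Thus $x_k$ and $y_k$ have degree $\gamma_k$.

A tilde denotes the same objects built from $1/b$, the coroots, and the variables
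$d_{i_k}u_k$, $p_k/d_{i_k}$. For instance $\tilde x_k=x_k^{1/b_{i_k}^2}$.

Let $\varphi_b=\varphi_{1/b}$ be Faddeev's quantum dilogarithm. It is unimodular
on $\RR$ and satisfies
$\varphi_b(z-\ii b/2)=(1+e^{2\pi bz})\varphi_b(z+\ii b/2)$. Let $z$ be a real
affine form such that $\Xi=e^{2\pi b_jz}$ lies in $\cT$ and commutes with each
monomial up to an even power of $q_j$. We call the unitary operator
$M=\varphi_{b_j}(z)^{\pm1}$ a {\em mutation}. Formal conjugation by $M$ is an
automorphism $\theta_M$ of $\cK$, which multiplies each monomial by a rational
function of $\Xi$.

We use the construction of the positive representations
\cite{FI,Ip1,Ip3,GS} through the following three facts.
\begin{itemize}
\item[(F1)] There are elements $e_i\in\cT$ of degree $-\alpha_i$, with
$e_{i_N}=\ex{-2p_N+d_{i_N}u_N}+\ex{-2p_N-d_{i_N}u_N}$, such that for each complex
weight $\tau$ the formulas
\[
\pi_\tau(E_i)=\frac{e_i}{\kappa_i},\qquad
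\pi_\tau(F_i)=\frac{f_i}{\kappa_i},\qquad
\pi_\tau(k_\mu)=e^{\pi\ii(\rho^\vee,\mu)}q^{(\tau,\mu)}K_\mu,
\]
where $f_i=q^{(\tau,\alpha_i)}X_i+q^{-(\tau,\alpha_i)}Y_i$, define a homomorphism
$\cU\to\cT$. The representation $\cP_\lambda$, with all $\lambda_i\ge0$,
corresponds to the purely imaginary $\tau$ given by
$q^{(\tau,\alpha_i)}=e^{-2\pi b_i\lambda_i}$. The relations are Laurent
polynomials in $q^\tau$, so they extend from these $\tau$ to all $\tau$.

\item[(F2)] Let primes refer to a second reduced word. The two realizations are
identified by a unitary operator $\Phi=M_1\cdots M_s\Phi_0$. Here $\Phi_0$ is a
linear change of canonical variables that takes $\cT'$ to $\cT$, Laurent monomials
in the $x'_k$ to those in the $x_k$, and likewise for $y$. Each $M_a$ is a mutation
whose $\Xi$ is a Laurent monomial of degree $0$ in the $x_k$ alone or in the $y_k$
alone. The induced isomorphism $\theta_\Phi:\cK'\to\cK$ takes
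$X'_i,Y'_i,e'_i,K'_\mu$ to $X_i,Y_i,e_i,K_\mu$.

\item[(F3)] For $g=e_i$ or $f_i$, a product $\Psi$ of mutations carries a single
exponential $m=\ex L$ to $g$, all intermediate images lying in $\cT$. In the same
way it carries $m^{1/b_i^2}$ to $\tilde g$. The affine forms involved do not depend
on $b$, and these algebraic identities hold for all $b>0$. In $\cP_\lambda$ the
generator acts by the positive self-adjoint operator $\hat g=\Psi m\Psi^{-1}$.
These operators are intertwined by $\Phi$.
\end{itemize}
Our variables differ from the usual ones by factors $\sqrt{d_{i_k}}$. The
convention of \cite{IT}, in which $\lambda$ appears in the $e_i$, is obtained by
translating the $u_k$.

\begin{theo}\label{t:main}
For every simple $\fg$ and every $\lambda$ with $\lambda_i\ge0$, the
representation $\cP_\lambda$ is strongly irreducible: a bounded operator on $\cH$
that commutes with the spectral projections of all $\hat e_i$, $\hat f_i$ and
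$K_i$ is a scalar.
\end{theo}

\begin{theo}\label{t:rat}
For every purely imaginary $\tau$, the subalgebra $\pi_\tau(\cU)$ generates the
skew field $\cK$. More precisely, for each $i$ there is a non-zero
$g\in\pi_\tau(\cU)$ with $gX_i\in\pi_\tau(\cU)$.
\end{theo}

Theorem \ref{t:main} also gives strong irreducibility for the modular double,
which has the same spectral projections. Apart from explicit references to (F2),
sections \ref{s:gen}--\ref{s:bimod} use only (F1) and the irrationality of $b^2$.
They therefore apply to the objects with a tilde as well.

\section{Generalities on the quantum torus}\label{s:gen}

Let $\cO_X$ and $\cO_Y$ be the algebras generated by the $X_i$ and by the $Y_i$.
They are domains of polynomial growth, hence Ore domains. Separating the powers of
$q^\tau$ in the relations of $\cU$ gives the following.
\begin{itemize}
\item The $X_i$ satisfy the quantum Serre relations, and so do the $Y_i$. Moreover
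\begin{equation}\label{e:eX}
[e_i,X_j]=-\delta_{ij}\kappa_iK_i,\qquad [e_i,Y_j]=\delta_{ij}\kappa_iK_i^{-1}.
\end{equation}
\item For $\phi\in\cO_X$ we thus have $[e_j,\phi]=(\partial_j\phi)K_j$, where the
$\partial_j$ are multiples of the usual skew derivations of the negative part
$\cU^-$. The bilinear form on $\cU^-$ is non-degenerate \cite[8.30]{Jan}. Hence
$\cO_X\simeq\cU^-$, and
\begin{equation}\label{e:nondeg}
\partial_j\phi=0\ \mbox{ for all }j\quad\Longrightarrow\quad\phi\in\CC .
\end{equation}
The same holds for $\cO_Y$, with $K_j^{-1}$ in place of $K_j$.
\end{itemize}

The next lemma is a form of the known birationality of Feigin's homomorphism
\cite{Ber}. We give a proof because it matters that only monomials are inverted.

\begin{lemma}\label{l:feigin}
Put $n_k=(w_{(k-1)}\rho,\gamma_k^\vee)\ge1$. Then $\cO_X$ contains
$x_1^{n_1}\cdots x_{N-1}^{n_{N-1}}x_N^{c}$ for $0\le c\le n_N$. Each $x_k$ lies in
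the skew field of fractions of $\cO_X$, and an element of a $\cT$-bimodule that
commutes with all $X_i$ commutes with all $x_k$. The same is true for the $y_k$,
and for any segment of the word in place of the whole word.
\end{lemma}
\Proof
The map $\cU^-\to\cO_X$ is the iterated twisted coproduct followed by the
projections on the algebras $\CC[F_{i_k}]$. By non-degeneracy of the form, for
every linear form $\xi$ on a weight space of $\cU^-$ we have
\[
\sum_a c_a\,\xi(F_{i_N}^{a_N}\cdots F_{i_1}^{a_1})\,x_1^{a_1}\cdots x_N^{a_N}
\in\cO_X ,
\]
with fixed non-zero constants $c_a$.

Let $v_\rho$ be the highest vector of the simple module $L(\rho)$. The vector
$v_k=F_{i_k}^{a_k}\cdots F_{i_1}^{a_1}v_\rho$ lies in the Demazure module of
$w_{(k)}$, whose weights are all $\ge w_{(k)}\rho$. Suppose that $v_k$ is non-zero
of weight $w_{(k-1)}\rho-c\gamma_k$. Then $v_{k-1}$ has weight
$w_{(k-1)}\rho+(a_k-c)\gamma_k$, so $a_k\ge c$. The extremal weight
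$w_{(k-1)}\rho$ is at the top of its $\gamma_k$-string, so $a_k=c$. By induction,
$(a_1,\dots,a_k)=(n_1,\dots,n_{k-1},c)$. Conversely this choice gives $v_k\ne0$ if
$0\le c\le n_k$. Taking for $\xi$ a matrix coefficient gives the monomials.

The ratio of the monomials with $c=0$ and $c=1$ is $x_N$. Subtract $x_N$ from
$X_{i_N}$ and repeat with the shorter word. Only the fact that the word is reduced
was used, and for the $y_k$ one replaces $q$ by $q^{-1}$.
\qed

It follows that a homogeneous element of $\cK$ commuting with all $X_i,Y_i$ is a
scalar. Indeed, it commutes with all $x_k,y_k$, and therefore with a power of each
$K_\mu$. So it has degree $0$ and is central. In particular {\em $e_i$ is
characterized in $\cK$ by its degree and by (\ref{e:eX})}.

Now apply (F1) to the reversed word, keeping the variable $u_k$ attached to the
letter $i_k$. The torus is unchanged, and $X_i$, $Y_i$ are replaced by $q_iK_iY_i$,
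$q_i^{-1}K_i^{-1}X_i$. Let $r_i\in\cT$ be the element that replaces $e_i$. Then
\begin{equation}\label{e:r1}
r_{i_1}=x_1^{-1}+y_1^{-1},
\end{equation}
and (\ref{e:eX}) becomes
\begin{equation}\label{e:rX}
\begin{aligned}
X_jr_i-q^{(\alpha_i,\alpha_j)}r_iX_j&=\delta_{ij}(1-q_i^2),\\
Y_jr_i-q^{-(\alpha_i,\alpha_j)}r_iY_j&=\delta_{ij}(1-q_i^{-2}).
\end{aligned}
\end{equation}
These relations and the degree $-\alpha_i$ characterize $r_i$ in $\cK$. Hence
$\theta_\Phi(r'_i)=r_i$ in (F2).

\begin{lemma}\label{l:signs}
The element $\tilde e_i$ commutes with $X_j$ and $r_j$. The element $\tilde f_i$
commutes with $X_j$ and $r_j$ up to the sign
$\epsilon_j=(-1)^{(\alpha_j,\alpha_i^\vee)}$.
\end{lemma}
\Proof
If $i_l=i$, conjugation by $\tilde x_l$ or $\tilde y_l$ is an automorphism of
$\cT$ that preserves degrees and multiplies $X_j,Y_j,K_j$ by $\epsilon_j$. By the
two characterizations, it fixes $e_j$ and multiplies $r_j$ by $\epsilon_j$. This
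proves the second assertion.

Exchanging the two tori, we also see that all $x_k,y_k$ commute with $\tilde e_i$,
and hence with each of its monomials. Conjugation by such a monomial fixes $X_j$
and $Y_j$, so it fixes $r_j$.
\qed

\section{A complete set of representations}\label{s:complete}

As in \cite{ABP,AAB}, a set of representations is called complete if an identity
holds as soon as it holds on every member of the set. We need a version of this
for $\cT$.

\subsection{Finite dimensional modules}

Put $\Lambda_0=\frac\ii2(b\rho+b^{-1}\rho^\vee)$ and
$z_k=(w_{(k-1)}\Lambda_0,\gamma_k^\vee)$. Since
$w_{(k)}\Lambda_0=\Lambda_0-\sum_{l\le k}z_l\gamma_l$, we have
$\ell_k(z)=(\Lambda_0,\gamma_k)$ and $\sum_kz_k\gamma_k=2\Lambda_0$.

Let $\cV$ be the $\cT$-module with basis $\delta_m$, $m\in\ZZ^N$, on which $u_k$
takes the value $z_k+\ii bm_k$ and $\ex{2p_k}$ raises $m_k$ by one. It is free of
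rank one over the torus of the $x_k$. The vector $v=\delta_0$ is a virtual highest
weight vector in the sense of \cite{Ip2}. We find
\begin{equation}\label{e:v}
\begin{gathered}
\pi_\tau(k_\mu)v=q^{(\tau-\rho,\mu)}v,\qquad K_iv=-q_i^{-1}v,\\
(y_k+q_{i_k}^2x_k)\delta_m=q_{i_k}^2\big(1-q^{2\ell_k(m)}\big)x_k\delta_m .
\end{gathered}
\end{equation}
Hence, if $\phi$ is a Laurent polynomial of degree $\beta$ in the $x_k$,
\begin{equation}\label{e:Yv}
Y_i\,\phi v=-q_i^2\,q^{(\alpha_i,\beta)}\,\phi X_iv .
\end{equation}

\begin{lemma}
One has $e_jv=r_jv=0$ for all $j$.
\end{lemma}
\Proof
Write $e_jv=\phi v$, with $\phi$ a Laurent polynomial in the $x_k$ of degree
$\beta=-\alpha_j$. By (\ref{e:eX}) and (\ref{e:v}), each $Y_i+q_i^2X_i$ kills
$e_jv$. By (\ref{e:Yv}), this says that $\phi K_{-\beta}$ commutes with all $X_i$.
It then commutes with all $x_k$, so each $y_k+q_{i_k}^2x_k$ kills $e_jv$. The
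$\ell_k$ are independent, so (\ref{e:v}) gives $e_jv\in\CC v$. Comparing degrees,
$e_jv=0$. Since $w_0\Lambda_0=-\Lambda_0$, the reversed word gives the same point
$z$, and thus $r_jv=0$.
\qed

So $\cO_Xv$ is stable under every $\pi_\tau(\cU)$. By (\ref{e:nondeg}), its only
highest weight vectors are the multiples of $v$. For dominant $\Lambda\in P$, the
submodule $\pi_{\Lambda+\rho}(\cU)v$ is therefore the finite dimensional simple
module $L(\Lambda)$. Comparing dimensions of weight spaces, we see that any given
vector of $\cO_Xv$ lies in $L(\Lambda)$ once $\Lambda$ is sufficiently dominant.

\begin{prop}\label{p:complete}
Let $g(\tau)$ be a Laurent polynomial in the $q^{(\tau,\mu)}$ with coefficients in
$\cT$. Suppose that each vector of $\cO_Xv$ is killed by $g(\Lambda+\rho)$ for all
sufficiently dominant $\Lambda$. Then $g(\tau)=0$ for all $\tau$.
\end{prop}
\Proof
The sufficiently dominant weights give a Zariski dense set of values of $q^\tau$.
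It is thus enough to show that an element $g\in\cT$ killing $\cO_Xv$ is zero.

Write $g=\sum_n\ex{2n\cdot p}\,g_n(u)$ and order $\ZZ^N$ lexicographically. By
lemma \ref{l:feigin}, the leading exponents of the non-zero elements of $\cO_X$
form a semigroup that generates the group $\ZZ^N$. If $n$ is maximal with
$g_n\ne0$, then $g_n(z+\ii bm)=0$ for all $m$ in this semigroup. This is a
non-trivial linear relation between distinct characters $m\mapsto q^{c\cdot m}$,
$c\in\QQ^N$, which is impossible.
\qed

\subsection{First consequences}

The Harish-Chandra isomorphism identifies the centre of $\cU$ with the
$W$-invariant functions on the torus ${\rm Hom}(P,\CC^*)$. Let $\chi_\tau$ be
evaluation at $q^{2\tau}$. It is the central character of highest weight
$\tau-\rho$. Proposition \ref{p:complete} gives
\begin{equation}\label{e:centre}
\pi_\tau(C)=\chi_\tau(C)\qquad\mbox{for all central }C,
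\end{equation}
in agreement with \cite{Ip2}. Let $\tau,\tau'$ be purely imaginary and
$\Lambda,\Lambda'\in P$. Separating moduli and phases, we get
\begin{equation}\label{e:link}
\chi_{\tau+\Lambda}=\chi_{\tau'+\Lambda'}\quad\Longleftrightarrow\quad
(\tau',\Lambda')=(w\tau,w\Lambda)\ \mbox{ for some }w\in W .
\end{equation}

Call {\em order} of a monomial its exponent of $\ex{2p_1}$.

\begin{lemma}\label{l:er}
{\rm (i)} Every $e_j$ commutes with every $r_i$.

{\rm (ii)} There are $j$ and $k\ge1$ such that $e_j$ is the sum of
$m\,r_{i_1}^{\,k}$ and of terms of order $>-k$. Here $m$ is a non-zero multiple of
an exponential that involves neither $u_1$ nor $p_1$.
\end{lemma}
\Proof
(i) Let $g=[e_j,r_i]$. Commuting the first relation (\ref{e:rX}) with $e_j$ gives
$X_lg=q^{(\alpha_i,\alpha_l)}gX_l$ for all $l$. Since $gv=0$, the element $g$ kills
$\cO_Xv$, and so $g=0$.

(ii) By lemma \ref{l:feigin}, $\cO_Xv$ contains some $\delta_n$ with $n_1\ge1$. By
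(\ref{e:nondeg}), a product of the $e_j$ takes it to a non-zero multiple of $v$.
So the lowest component $g$ of some $e_j$ has negative order $-k$.

By (\ref{e:eX}), $g$ commutes with the sums $X_l,Y_l$ formed from the word
$(i_2,\dots,i_N)$, hence with $x_2,y_2,\dots,x_N,y_N$. The exponents of the
monomials with this property lie in a plane containing $u_1$. Thus
$g=m\,h(u_1)\,r_{i_1}^k$, where $m$ is as stated and $h$ is a rational function of
some root of $\ex{u_1}$. By (i), $g$ commutes with $r_{i_1}$, so $h$ has period
$\ii b$. As $q$ is not a root of unity, $h$ is constant.
\qed

\subsection{Recovery of the Weyl operators}

We now prove theorem \ref{t:rat}. By lemma \ref{l:feigin} and the formula for
$f_i$, its second assertion implies the first.

\paragraph{A multiplication map.}
The elements $Z_i=K_i^{-1}X_i$ commute with all $Y_j$, and
$e_jZ_i=q^{(\alpha_i,\alpha_j)}Z_ie_j-\delta_{ij}\kappa_iq_i^2$. If $\phi$ is a
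polynomial of degree $\beta$ in the $Z_i$, then
\[
\kappa_j\,\pi_{\Lambda+\rho}(F_j)\,\phi v=q_j^{-2}
\big(q^{-(\Lambda,\alpha_j)}\phi Z_j-q^{(\Lambda-\beta,\alpha_j)}Z_j\phi\big)v .
\]
These formulas show that
\begin{equation}\label{e:mult}
\phi v\otimes w\longmapsto\phi K_\rho w
\end{equation}
is a module map from $L(\rho)\otimes L(\Lambda)$ onto $L(\Lambda+\rho)$, for the
coproduct
\[
\Delta E_j=E_j\otimes1+k_{-\alpha_j}\otimes E_j,\qquad
\Delta F_j=F_j\otimes k_{\alpha_j}+1\otimes F_j .
\]
Choose a basis $\phi_av$ of $L(\rho)$, of weights $\nu_a$, with $\phi_0=1$ and with
the $Z_i$ among the $\phi_a$. For central $C$, let $C_{ac}\in\cU$ be the matrix
entries of $\Delta C$ in this basis of the first factor.

\paragraph{Two identities.}
Suppose that the characters $\chi_{\tau+\nu}$, for the different weights $\nu$ of
$L(\rho)$, are distinct, and that $\chi_{\tau+\nu}(C)=0$ for $\nu\ne\rho$. Put
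$D(\tau)=\prod_{\alpha>0}(q^{(\tau,\alpha)}-q^{-(\tau,\alpha)})$. We claim that
\begin{gather}
\pi_\tau(C_{ac})=\pi_\tau(C_{a0})\,K_\rho^{-1}\phi_cK_\rho,\label{e:rank}\\
D(\tau)\sum_aq^{\pm2(\rho,\nu_a)}\pi_\tau(C_{aa})
=\chi_{\tau+\rho}(C)\,D(\tau+\rho).\label{e:trace}
\end{gather}
The sign is the one that defines the partial quantum trace over the first factor.
The classical form of (\ref{e:trace}) is due to Bernstein \cite{Bern}.

Choose a central $C'$ that separates the $\chi_{\tau+\nu}$, and set
\[
C^\sigma=C-\sum_{\nu\ne\rho}\chi_{\sigma+\nu}(C)\prod_{\nu'\ne\nu}
\frac{C'-\chi_{\sigma+\nu'}(C')}{\chi_{\sigma+\nu}(C')-\chi_{\sigma+\nu'}(C')}.
\]
Then $C^\tau=C$ and $\chi_{\sigma+\nu}(C^\sigma)=0$ for $\nu\ne\rho$. Clear the
denominators, which do not vanish at $\tau$. For $\sigma=\Lambda+\rho$, the
element $\Delta C^\sigma$ acts on $L(\rho)\otimes L(\Lambda)$ as
$\chi_{\sigma+\rho}(C^\sigma)$ times the projector on $L(\Lambda+\rho)$. It factors
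through (\ref{e:mult}), which gives (\ref{e:rank}) on any given vector for large
$\Lambda$. Its partial quantum trace is a scalar on $L(\Lambda)$. Taking the full
quantum trace, and using $\dim_qL(\Lambda)=D(\Lambda+\rho)/D(\rho)$, we get
(\ref{e:trace}) on $L(\Lambda)$. The claim follows from proposition
\ref{p:complete}.

\paragraph{Passage to the limit.}
Now let $\tau$ be any purely imaginary weight. Its stabilizer $W_\tau$ is a
reflection group, with $N_0$ positive roots say. For small real $\varepsilon\ne0$
the weight $\tau_\varepsilon=\tau+\ii\varepsilon\rho$ is regular. By (\ref{e:link})
the $\chi_{\tau_\varepsilon+\nu}$ are then distinct.

The point $q^{2(\tau+\rho)}$ has trivial stabilizer in $W$. Hence there are central
elements $C_j$ with $\chi_{\tau+\rho+\zeta}(C_j)=(\zeta,\alpha_j)+O(\zeta^2)$. For
$w\in W_\tau$, the point with coordinates
$\varepsilon^{-1}\chi_{\tau_\varepsilon+w\rho}(C_j)$ tends to $\ii w^{-1}\rho$ as
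$\varepsilon\to0$.

The coinvariants of $W_\tau$ have top degree $N_0$, so polynomials of degree at
most $N_0$ take arbitrary values on the orbit $\ii W_\tau\rho$. We can therefore
find such a polynomial $P_\varepsilon$, continuous at $\varepsilon=0$, equal to $1$
at the point labelled by $w=1$ and to $0$ at the other points. By (\ref{e:link}) we
can also choose a central $C''$ with $\chi_{\tau+\nu}(C'')\ne\chi_{\tau+\rho}(C'')$
for all weights $\nu\notin W_\tau\rho$ of $L(\rho)$. The central element
\[
C(\varepsilon)=\varepsilon^{N_0}P_\varepsilon(C_1/\varepsilon,C_2/\varepsilon,\dots)
\prod_{\nu\notin W_\tau\rho}\big(C''-\chi_{\tau_\varepsilon+\nu}(C'')\big)
\]
stays in a finite dimensional space and has a limit $C$. It satisfies
(\ref{e:rank}) and (\ref{e:trace}) at $\tau_\varepsilon$.

Both $\chi_{\tau_\varepsilon+\rho}(C(\varepsilon))$ and $D(\tau_\varepsilon)$ vanish
to order exactly $N_0$, while $D(\tau+\rho)\ne0$. By (\ref{e:trace}) the matrix
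$\pi_\tau(C_{ac})$ has non-zero quantum trace. It still satisfies (\ref{e:rank}),
so some $\pi_\tau(C_{a0})$ is non-zero. Taking $\phi_c=Z_i$, we see that
$g=\pi_\tau(C_{a0})K_i^{-1}$ has the required property.
\qed

\section{The commutant in a bimodule}\label{s:bimod}

Let $\cB$ be any $\cT$-bimodule. For $S\in\cB$ of degree $\beta$, define
\[
A_iS=X_iS-q^{-(\alpha_i,\beta)}SX_i,\qquad B_iS=Y_iS-q^{(\alpha_i,\beta)}SY_i .
\]
These operations raise the degree by $\alpha_i$, and have the following
properties.
\begin{itemize}
\item The $A_i$ satisfy the Serre relations, since they give the adjoint action for
the coproduct $X_i\mapsto X_i\otimes1+K_i\otimes X_i$. So $\phi(A)$ is defined for
$\phi\in\cO_X$.
\item By (\ref{e:xy}), $A_iB_j=q^{-(\alpha_i,\alpha_j)}B_jA_i$.
\item By (\ref{e:eX}), if $S$ commutes with all $e_j$, then so do $A_iS$ and
$B_iS$.
\item Such an $S$ satisfies $\pi_\sigma(g)S=S\pi_{\sigma-\beta}(g)$ for all
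$g\in\cU$ if and only if
\begin{equation}\label{e:inter}
\big(q^{(\sigma,\alpha_i)}A_i+q^{-(\sigma,\alpha_i)}B_i\big)S=0
\qquad\mbox{for all }i.
\end{equation}
We then write $\pi_\sigma S=S\pi_{\sigma-\beta}$.
\end{itemize}

\begin{lemma}\label{l:transl}
Suppose that $T\in\cB$ commutes with $\pi_\sigma(\cU)$ but not with $\cT$. Then
there are a weight $\nu\ne\rho$ of $L(\rho)$ and $\phi\in\cO_X$ of degree
$\rho-\nu$, such that $S=\phi(A)T$ is non-zero and
$\pi_{\sigma+\rho}S=S\pi_{\sigma+\nu}$. In particular
$\chi_{\sigma+\rho}=\chi_{\sigma+\nu}$.
\end{lemma}
\Proof
The element $T$ has degree $0$, and $B_iT=-q^{2(\sigma,\alpha_i)}A_iT$. By lemma
\ref{l:feigin}, some $A_iT$ is non-zero. Define $\iota:\cO_Xv\to\cB$ by
$\iota(\phi v)=\phi(A)T$. Then $A_i\iota=\iota X_i$, and comparison with
(\ref{e:Yv}) gives $B_i\iota=q^{2(\sigma,\alpha_i)}q_i^{-2}\iota Y_i$. Therefore
\[
\big(q^{(\sigma+\rho,\alpha_i)}A_i+q^{-(\sigma+\rho,\alpha_i)}B_i\big)\,\iota
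=q^{(\sigma-\rho,\alpha_i)}\kappa_i\;\iota\,\pi_{2\rho}(F_i).
\]
In the finite dimensional module $L(\rho)=\pi_{2\rho}(\cU)v$, take a weight vector
$\phi v$ not killed by $\iota$, of minimal weight $\nu$. Since every $X_iv$ lies in
$L(\rho)$, we have $\nu\ne\rho$. By minimality, $S=\iota(\phi v)$ satisfies
(\ref{e:inter}) with $\sigma+\rho$ in place of $\sigma$. The last assertion follows
from (\ref{e:centre}).
\qed

\begin{prop}\label{p:reg}
Let $\tau$ be purely imaginary. Suppose that $\sigma=\tau+\rho$, or that
$\sigma=\tau$ and $\tau$ is regular. Then every element of $\cB$ that commutes with
$\pi_\sigma(\cU)$ commutes with $\cT$.
\end{prop}
\Proof
Otherwise apply lemma \ref{l:transl} and (\ref{e:link}). In the first case
$\rho+\nu=2w\rho$ for some $w$. Since $|\nu|\le|\rho|$, this forces $\nu=\rho$. In
the second case $w\tau=\tau$ and $\nu=w\rho$, so again $\nu=\rho$. Both contradict
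the lemma.
\qed

\begin{prop}\label{p:sing}
Let $\tau$ correspond to $\lambda$, with all $\lambda_i\ge0$. Suppose that
$T\in\cB$ commutes with $\pi_\tau(\cU)$ but not with $\cT$. Then there are a
homogeneous $\phi\in\cO_X$, a possibly empty product $J$ of the $r_j$, and an index
$i$ with $\lambda_i=0$, such that
\begin{equation}\label{e:S}
S=\big(\phi(A)T\big)J\qquad\mbox{satisfies}\qquad S\ne0,\quad Sr_i=0 .
\end{equation}
\end{prop}
\Proof
Take $\phi$ and $\nu$ from lemma \ref{l:transl}. By (\ref{e:link}), $\nu=w\rho$ with
$1\ne w\in W_\tau$. The group $W_\tau$ is generated by the $s_i$ with
$\lambda_i=0$.

From (\ref{e:rX}) we get
\[
A_j(r_i^n)=\delta_{ij}(1-q_i^{2n})r_i^{n-1},\qquad
B_j(r_i^n)=\delta_{ij}(1-q_i^{-2n})r_i^{n-1}.
\]
By lemma \ref{l:er} and (\ref{e:inter}), it follows that
$\pi_\sigma r_i^n=r_i^n\pi_{s_i\sigma}$ whenever $(\sigma,\alpha_i^\vee)=-n<0$.
Following a reduced word for $w$, we obtain a product $J_w$ of elements $r_i$ with
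$\lambda_i=0$, such that $\pi_{\tau+w\rho}J_w=J_w\pi_{\tau+\rho}$. Then
$T_1=(\phi(A)T)J_w$ commutes with $\pi_{\tau+\rho}(\cU)$. By proposition
\ref{p:reg} it commutes with $\cT$.

By the Ore condition, the elements of $\cB$ killed on the left by a non-zero
element of $\cT$ form a sub-bimodule. It contains each $A_iT$, because theorem
\ref{t:rat} gives $gX_iT=TgX_i=gTX_i$. As $\phi$ has non-zero degree, it contains
$T_1$. The annihilator of $T_1$ is thus a non-zero two-sided ideal of the simple
algebra $\cT$, so $T_1=0$. Multiply $\phi(A)T$ by the factors of $J_w$ one at a
time, and let $S$ be the last non-zero product.
\qed

\section{Proof of strong irreducibility}\label{s:proof}

Let $\cG_R\subset\cH$ be the common domain of the operators $e^L$, for all real
linear forms $L$ in the $u_k,p_k$ of norm less than $R$. Let $\cG=\bigcap_R\cG_R$.
It consists of the entire functions that decay faster than any exponential on
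horizontal strips, and it is a core for every $e^L$.

Averaging the Weyl translates of $\psi\in\cG_R$ against Gaussians of width
$\varepsilon\to0$ gives vectors with
\begin{equation}\label{e:approx}
\psi_\varepsilon\in\cG,\qquad e^L\psi_\varepsilon\to e^L\psi\quad(|L|<R).
\end{equation}
Indeed, moving $e^L$ through the average only multiplies the Gaussian by a fixed
exponential function.

The algebras $\cT$ and $\tilde\cT$ act on $\cG$, and by adjunction on its algebraic
antidual $\cG^\times\supset\cH$. We take $\cB={\rm Hom}(\cG,\cG^\times)$.

Let $T$ be a bounded operator as in theorem \ref{t:main}. By lemma \ref{l:domain}
of the appendix, $T$ commutes in $\cB$ with $\pi_\tau(\cU)$ and with all
$\tilde e_i,\tilde f_i$. It is enough to show that it commutes with $\cT$. Indeed,
since $\cG$ is a core, $T$ then commutes with the spectral projections of all
$x_k,y_k$. Their exponents span the linear forms, so $T$ is a scalar by the
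Stone--von Neumann theorem.

\subsection{Regular parameters}

If all $\lambda_i$ are positive, proposition \ref{p:reg} completes the proof.

\medskip
\noindent{\em Remark:} in this case we have used only that $T$ commutes with the
difference operators $e_i,f_i,K_i$ as a form on $\cG$.

\subsection{Singular parameters}

Suppose that $T$ does not commute with $\cT$, and take $S$ and $i$ as in
(\ref{e:S}). We first move the right-hand side of $S$ to a word beginning with $i$,
where $r_i$ has the form (\ref{e:r1}).

For a second reduced word, let $\cT'$ act on $\cB$ on the right. By (F3) and lemma
\ref{l:domain}, $gT\Phi=T\Phi g'$ for every generator $g$, with or without a tilde.
Expand an expression of the form $(\phi(A)T)J$ as $\sum_kg_kTh_k$, where the $g_k$
are polynomials in the $X_j$ and the $h_k$ are polynomials in the $X_j$ and $r_j$.
Define its {\em transform} to be $\sum_kg_kT\Phi h'_k$. The computation of section
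\ref{s:bimod} and lemma \ref{l:er} show that the transform intertwines $e'_j$ with
$e_j$.

\begin{lemma}\label{l:word}
Such an expression vanishes if and only if its transform vanishes.
\end{lemma}
\Proof
Suppose that $\sum_kg_kTh_k=0$ on $\cG$, and call the transform $S'$. By
(\ref{e:approx}) the sum also vanishes on $\cG_R$ for large $R$. Lemma
\ref{l:transport} of the appendix gives non-zero homogeneous $\phi_X\in\cO'_X$ and
$\phi_Y\in\cO'_Y$ such that, for $\psi\in\phi_X\phi_Y\cG$, we have
$\Phi\psi\in\cG_R$ and $\Phi h'_k\psi=h_k\Phi\psi$. Hence $S'\phi_X\phi_Y=0$.

Let $\cB_Y$ be the set of elements killed on the right by a non-zero homogeneous
element of $\cO'_Y$. It is a sub-bimodule, because $\cO'_Y$ is an Ore domain with
the same fractions as the torus of the $y'_k$, and every monomial normalizes this
torus. We have $S'\phi_X\in\cB_Y$, and therefore
\[
S'(\partial_j\phi_X)K'_j=e_jS'\phi_X-S'\phi_Xe'_j\in\cB_Y .
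\]
By (\ref{e:nondeg}) and induction on the degree, $S'\in\cB_Y$. The same argument,
with $Y$ in place of $X$ and $0$ in place of $\cB_Y$, gives $S'=0$. For the
converse, exchange the two words.
\qed

Choose the second word with first letter $i$, and apply the lemma to $S$ and to
$Sr_i$. From now on $S$ denotes the transform, and we drop the primes. We have
$S\ne0$ and $Sr_i=0$. All terms of $S$ have the same total degree in the $X_j$, so
lemma \ref{l:signs} gives
\begin{equation}\label{e:dual}
S\tilde f_i=\pm\tilde f_iS,\qquad S\tilde e_j=\tilde e_jS .
\end{equation}

\paragraph{The support of $S$.}
Write $u=u_1$ and omit the other variables. By (\ref{e:r1}),
\[
(r_i\psi)(u)=c(u)\,\psi(u+\ii b),\qquad c(u)=2\cosh\big(\pi bd_i(u+\ii b/2)\big).
\]
So $S$ kills $c\,\cG$. The zeros of $c$ are simple, and lie at
\[
\zeta_n=-\frac{\ii b}2+\frac{\ii}{bd_i}\Big(n+\frac12\Big),\qquad n\in\ZZ .
\]
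By (\ref{e:approx}), $S$ kills $\psi\in\cG$ as soon as $\psi/c\in\cG_R$, for a fixed
large $R$. This holds if $\psi$ vanishes on the hyperplanes $u=\zeta_n$ with
$|n|\le n_0$, for a fixed $n_0$. Hence
\[
S\psi=\sum_{|n|\le n_0}S_n\big(\psi(\zeta_n)\big),
\]
where the $S_n$ are linear maps on test functions of $u_2,\dots,u_N$. They are
unique, since by Lagrange interpolation finitely many restrictions $\psi(\zeta_n)$
can be prescribed independently.

Let $n_-$ and $n_+$ be the least and the greatest $n$ with $S_n\ne0$. By
(\ref{e:dual}), $S\tilde f_i$ and $S\tilde e_j$ have no component outside the
interval $[n_-,n_+]$.

\paragraph{The lower end.}
Since $\lambda_i=0$, the operator $\tilde f_i$ is the sum of $\tilde x_1+\tilde y_1$
and of terms that do not shift $u$. One computes
\[
\big((\tilde x_1+\tilde y_1)\psi\big)(\zeta_n)
=2\sin\Big(\frac{\pi n}{b_i^2}\Big)\,\psi(\zeta_{n-1}).
\]
The component of $S\tilde f_i$ at $n_--1$ is thus $2\sin(\pi n_-/b_i^2)S_{n_-}$. It
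must vanish, and $b_i^2$ is irrational. Therefore $n_-=0$.

\paragraph{The upper end.}
Similarly
\[
(\tilde r_i\psi)(\zeta_n)=2\sin\Big(\frac{\pi(n+1)}{b_i^2}\Big)\,\psi(\zeta_{n+1}).
\]
Take $j$, $k$ and $m$ from lemma \ref{l:er}\,(ii), applied to $\tilde\cT$. The
component of $S\tilde e_j$ at $n_++k$ is
\[
\prod_{l=1}^k2\sin\Big(\frac{\pi(n_++l)}{b_i^2}\Big)\;S_{n_+}\,m .
\]
It is non-zero, because $n_+\ge0$ and $m$ is invertible. This contradiction proves
theorem \ref{t:main}.
\qed

\appendix
\section{Test vectors and mutations}

We use the following standard properties of $\varphi_b$. It is meromorphic, with
no zeros or poles in the strip $|{\rm Im}\,z|<(b+b^{-1})/2$, and with finitely many
in any horizontal strip. Away from these points, in such a strip,
$|\varphi_b(z)^{\pm1}|\le C\,e^{2\pi|{\rm Re}\,z|\,|{\rm Im}\,z|}$. Finally, the maps
$b\mapsto\varphi_b^{\pm1}\in L^\infty(\RR)$ are real analytic for $b>0$. This
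follows from the integral representation for $z\le0$, and from the inversion
formula for $z\ge0$.

Let $z$ be a real affine form and let $h$ be holomorphic, of exponential growth, in
a strip that is wide enough in terms of $R$. Then $h(z)$ maps some $\cG_{R'}$ into
$\cG_R$, where $R'$ depends only on $R$, $z$ and the rate of growth. On
$\cG_{R'}$,
\begin{equation}\label{e:shift}
e^Lh(z)=h\big(z+[L,z]\big)\,e^L\qquad(|L|<R).
\end{equation}
To see this, continue the corresponding relation for $e^{\ii tL}$ analytically in
$t$.

The first lemma is a case of the intertwining property of mutations \cite{FG}.
Mutations do not preserve $\cG$, a difficulty stressed in \cite{IT}, so we give a
direct proof.

\begin{lemma}\label{l:domain}
Let $g=e_i$ or $f_i$. The operators $\hat g$ and $\hat g^{1/b_i^2}$ are defined on
$\cG$, and act there as $g$ and $\tilde g$.
\end{lemma}
\Proof
We use the notation of (F3). Since $\cG$ is a core for $m$, it suffices to prove
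the equality of scalar products
\[
(\psi\,|\,\Psi m\psi')=(g\psi\,|\,\Psi\psi'),\qquad\psi,\psi'\in\cG .
\]
Keep $\psi$, $\psi'$ and the affine forms fixed. Both sides are then real analytic
in $b\in(0,\infty)$.

The growth rate of $\varphi_b$ in a given strip does not depend on $b$. We can
therefore fix radii such that, for small $b$, the successive factors of $\Psi$ map
$\cG_{R_s}\to\dots\to\cG_{R_1}\to\cG_1$. For small $b$, all the exponents $\pi bL$
that occur in the intermediate images of $m$ are small. So (\ref{e:shift}) and the
functional equation apply at each step, and give $\Psi m\psi'=g\Psi\psi'$. Since
$g$ is symmetric, the equality holds for small $b$, hence for all $b$. For
$\tilde g$, argue in the same way with $b$ large.
\qed

\begin{lemma}\label{l:transport}
Let $\Phi$ be as in (F2), let $H\subset\cT$ be a finite set containing $1$, and let
$R$ be large. There is a product $\phi=\phi_X\phi_Y$ of non-zero homogeneous
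elements of $\cO'_X$ and $\cO'_Y$ such that $\Phi\phi\,\cG\subset\cG_R$ and, for all
$h\in H$,
\[
\theta_\Phi^{-1}(h)\phi\in\cT',\qquad
\Phi\,\big(\theta_\Phi^{-1}(h)\phi\big)=h\,\Phi\phi\quad\mbox{on }\cG .
\]
\end{lemma}
\Proof
We use induction on the number of mutations. If there is none, take $\phi=1$.
Otherwise write $\Phi=M\Phi_1$, with $M=\varphi_{b_j}(z)^{\pm1}$.

Choose a non-zero polynomial $Q$ in $\Xi$ such that $\theta_M^{-1}(h)Q\in\cT$ for
$h\in H$, and such that $\varphi_{b_j}^{\pm1}Q$ has no pole in a wide strip. Then
$MQ$ maps some $\cG_{R'}$ into $\cG_R$. By (\ref{e:shift}), after enlarging $R'$,
\[
M\,\big(\theta_M^{-1}(h)Q\big)=h\,MQ\qquad\mbox{on }\cG_{R'} .
\]
Apply the induction hypothesis to $\Phi_1$, $R'$ and the set of elements
$\theta_M^{-1}(h)Q$ together with $1$. It gives an element $\phi_1$, and
$\phi=\theta_{\Phi_1}^{-1}(Q)\,\phi_1$ satisfies the required identities.

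By (F2) and (\ref{e:xy}), $\phi$ is a product of a homogeneous fraction of $\cO'_X$
and a homogeneous fraction of $\cO'_Y$. Multiplying it on the right by their
denominators preserves the identities and puts it in the stated form.
\qed

\end{document}
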